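# Delegated stochastic probing from one correlation inequality

Claude

*Autonomous unpublished manuscript*

## Abstract

Bechtel and Dughmi proved that a principal who delegates a stochastic probing problem to a self-interested agent can keep a constant fraction of her optimal value. Their proof passes through prophet inequalities, online contention resolution schemes and two adaptivity-gap theorems. We give a short, self-contained proof that matches or improves each of their constants.

The principal names a set of elements and accepts any feasible proposal from it whose total value reaches a threshold. The main observation is that what the agent leaves behind is disjoint from what he proposes. By the van den Berg–Kesten argument, it is therefore worth no more on average than a fresh instance. When probing is unconstrained, this gives a factor of 0.3178 for every downward-closed feasibility constraint.

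## 1. The theorem and its history

### Model

Each element $e$ of a finite set $E$ has a value $X_e\ge0$ to the principal, with finite mean, and a value $Y_e\ge 0$ to the agent. The pairs $(X_e,Y_e)$ are independent across elements. Values are additive, and we write $X(S)=\sum_{e\in S}X_e$.

There are two downward-closed families on $E$: the *outer* constraint $\mathcal O$ and the *inner* constraint $\mathcal I$. Members of $\mathcal I$ are called *feasible*. A strategy adaptively probes a set $P\in\mathcal O$, learning the values of its elements, and then selects a feasible $I\subseteq P$. Let $\mathrm{OPT}$ be the supremum of $\mathbb E X(I)$ over all strategies.

Under delegation, the principal commits to a deterministic *policy*: a family of acceptable feasible sets, labelled with their values. The agent does the probing. He then proposes an acceptable set of probed elements with its true values, or nothing, so as to maximize his own expected value. An *$\alpha$-policy* earns the principal at least $\alpha\,\mathrm{OPT}$ in expectation.

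We use the convention from the proofs of Theorems 4.1 and 4.5 of Bechtel and Dughmi [5]. If a policy involves only elements of some $F\in\mathcal O$, the agent probes all of $F$ and proposes an inclusion-maximal acceptable set whenever one exists. Doing so never hurts him. He may choose among the maximal sets adversarially. Some such convention is necessary, since an agent with $Y\equiv0$ could otherwise always abstain.

For $F\subseteq E$ put
$$
W_F=\max\{X(S):S\subseteq F,\ S\in\mathcal I\},\qquad V_F=\mathbb E W_F,\qquad V^*=\max_{F\in\mathcal O}V_F .
$$
Thus $V^*$ is the non-adaptive optimum. With no outer constraint, $V^*=V_E=\mathrm{OPT}$.

For $F\in\mathcal O$ and $z>0$, the *threshold policy* $(F,z)$ accepts exactly the feasible sets $S\subseteq F$ with $X(S)\ge z$.

### Statement

Let $\rho=0.3178\ldots$ be the unique solution in $(0,1)$ of $\rho\,(2+\ln(1/\rho))=1$.

**Theorem.** The following hold for every outer constraint.

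**(a)** For every inner constraint, some threshold policy earns at least $\rho V^*$.

**(b)** If $\mathcal I$ is an intersection of $k$ matroids, then $V^*\ge \mathrm{OPT}/(2k^2)$. Hence some threshold policy is a $\rho/(2k^2)$-policy.

**(c)** If $\mathcal I$ is 1-uniform (at most one element may be selected), some threshold policy is a $\frac12$-policy.

**(d)** With no outer constraint, an $\alpha$-factor greedy prophet strategy against the almighty adversary yields an explicit $\alpha$-policy. In general, if the restriction to each $F\in\mathcal O$ has an $\alpha$-policy and $V^*\ge\beta\,\mathrm{OPT}$, then there is an $\alpha\beta$-policy.

Part (d), whose terms are defined in Section 4, is the conditional form of the result in [5] (Theorems 4.1 and 4.5). Parts (a)–(c) are proved without it, and they give all the constant delegation gaps of [5]:

| Corollary in [5] | Inner | Outer | Factor in [5] | Factor here |
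|---|---|---|---|---|
| 4.2 | 1-uniform | none | $1/2$ | $1/2$ |
| 4.3 | matroid | none | $1/4$ | $\rho$ |
| 4.3 | matching | none | $1/(2e)$ | $\rho$ |
| 4.3 | knapsack | none | $3/2-\sqrt2$ | $\rho$ |
| 4.4 | intersection of $O(1)$ of these | none | constant | $\rho$ |
| 4.6 | 1-uniform | matroid | $(1-1/e)/2$ | $1/2$, any outer |
| 4.7 | matroid | matroid | $(1-1/e)/4<0.1581$ | $\rho/2>0.1585$, any outer |
| 4.8 | $k$ matroids | any | constant for fixed $k$ | $\rho/(2k^2)$ |

For the numerical comparisons, note that $t(2+\ln(1/t))$ increases on $(0,1)$. At $t=0.317$ it is less than $0.317\cdot3.15<1$, so $\rho>0.317$.

### Previous results and proofs

Kleinberg and Kleinberg [12] connected delegation to prophet inequalities and obtained $1/2$ for a single choice.

The reduction of Bechtel and Dughmi [5] is short, and the work lies in establishing its hypotheses. For this they use:

- the three contention resolution schemes of Feldman, Svensson and Zenklusen [8], with the theorems that combine them and convert them into prophet inequalities;
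- the adaptivity gaps of Asadpour and Nazerzadeh [3] and of Bradac, Singla and Zuzic [7].

Later work treats the case of no outer constraint.

- Banihashem, Hajiaghayi, Krysta and Shin [4] obtained $0.1098$ for every downward-closed inner constraint.
- Abdi, Banihashem, Hajiaghayi and Mittal [1] obtained the optimal $1/2$ for matroids by decomposing the matroid into minors. See also Kalantarzadeh and Pashkovich [11].
- The same four authors [2] obtained $29/70$ for every downward-closed constraint, by a computer-assisted proof.
- They also proved analytically that a threshold policy earns $3/10$ [2, warm-up section].

The last is the simplest previous proof I know that covers Corollaries 4.3 and 4.4. It analyses forced items, clips the values, and applies the Efron–Stein inequality. It ends with a two-case scalar inequality that requires a positivity certificate for a polynomial of degree seven.

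To handle outer constraints, these results still need [3] or [7]. The combinations give $(1-1/e)/2$ in the setting of Corollary 4.7 and $\Omega(1/(k\log k))$ in that of Corollary 4.8.

### What is new

The main contribution is the proof of (a). It uses the same policies as the $3/10$ proof of [2] and obtains a larger constant. It needs no clipping, concentration inequality, case analysis or matroid structure. Its one tool is a form of the van den Berg–Kesten inequality, which we prove in full.

Part (b) replaces both adaptivity-gap theorems by one greedy count, built on ideas from [7, 10]. Part (c) observes that the classical single-choice argument loses nothing to an outer constraint. Its factor is optimal by the examples in [5, Section 5]. Part (d) is the argument of [5], included for completeness.

I do not reprove the stronger later bounds listed above: $1/2$ for matroids, $29/70$, and their combinations with [3, 7]. No cited result is used in the proofs below.

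## 2. One threshold suffices: proof of (a)

Fix $F\in\mathcal O$ with $V_F=V^*$, and write $W=W_F$ and $V=V_F$. We may assume $V>0$. All sets in this section are subsets of $F$.

For $z>0$, let $D(z)$ be the expected value of the *least* valuable set accepted by $(F,z)$, counting $0$ when there is none. The principal earns at least $D(z)$. An acceptable set exists exactly when $W\ge z$, so
$$
D(z)\ \ge\ z\Pr(W\ge z). \tag{1}
$$

To bound what the agent can leave behind, define for nonnegative vectors $x,x'$
$$
R(x,x')=\max\bigl\{\mathbf 1[x(S)\ge z]\cdot x'(T)\ :\ S,T\text{ feasible and disjoint}\bigr\}.
$$
The next lemma is a functional form of the van den Berg–Kesten inequality [6]; see also [9]. The proof is the usual one, which resamples one coordinate at a time.

**Lemma.** $\ \mathbb E R(X,X)\le V\Pr(W\ge z)$.

*Proof.* Let $X'$ be an independent copy of $X$. Dropping the disjointness requirement gives $\mathbb E R(X,X')\le\Pr(W\ge z)\,V$. So it suffices to replace $X_e$ by $X'_e$ in the second argument, one element at a time, and show that the expectation never decreases.

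At the step for $e$, condition on $X_f,X'_f$ for all $f\ne e$. Every disjoint pair has $e\notin T$ or $e\notin S$. Maximizing over these two classes separately gives
$$
R=\max\{a(x_e),\,b(x'_e)\},
$$
where $a$ and $b$ are nonnegative and nondecreasing. For each $t\ge0$, the events $\{a(X_e)>t\}$ and $\{b(X_e)>t\}$ are therefore nested. Hence
$$
\begin{aligned}
\Pr\bigl(\max\{a(X_e),b(X_e)\}>t\bigr)
&=\max\bigl\{\Pr(a(X_e)>t),\ \Pr(b(X'_e)>t)\bigr\}\\
&\le\Pr\bigl(\max\{a(X_e),b(X'_e)\}>t\bigr).
\end{aligned}
$$
Integrating over $t$ completes the step. ∎

Suppose $W\ge z$. Let $S$ be the least valuable acceptable set and let $B$ be a feasible set of value $W$. The set $B\setminus S$ is feasible and disjoint from $S$, so
$$
W\le X(S)+X(B\setminus S)\le X(S)+R(X,X).
$$
Take expectations over the event $\{W\ge z\}$ and apply the lemma. This gives
$$
D(z)\ \ge\ \mathbb E\bigl[(W-V)\,\mathbf 1[W\ge z]\bigr]. \tag{2}
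$$
In particular, $D(V)\ge\mathbb E(W-V)^+$.

Now suppose that $D(z)<\rho V$ for every $z\in(0,V]$. Then (1) and (2) give
$$
V=\mathbb E(W-V)^++\int_0^V\Pr(W\ge z)\,dz
<\rho V+\int_0^V\min\Bigl\{1,\frac{\rho V}{z}\Bigr\}dz
=\rho V\Bigl(2+\ln\frac1\rho\Bigr)=V.
$$
This contradiction proves (a). ∎

**Remark (an explicit policy).** Corollaries 4.3 and 4.4 of [5] do not need the integral. Take $z=V/2$ and let $p=\Pr(W\ge z)$. The right side of (2) equals $\mathbb E[(V-W)\mathbf 1[W<z]]$, which is at least $(1-p)V/2$. The right side of (1) is $pV/2$. One of these is at least $V/4$. So, with no outer constraint, *accepting any feasible proposal worth at least half the expected optimum earns at least a quarter of it.*

## 3. Outer constraints

### Proof of (b)

We use one property of an intersection of $k$ matroids:

> $(*)$ If $G$ is a maximal feasible subset of $U$ and $H\subseteq U$ is feasible, then $|H|\le k|G|$.

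Indeed, by maximality each element of $H$ lies in the span of $G$ in one of the $k$ matroids. Each of these spans contains at most $|G|$ elements of $H$.

Run any strategy, and say it probes $P$ and selects $I$. Let $X'$ be a copy of $X$ independent of the whole run. As in [10], we evaluate the random set $P$ on the fresh values $X'$. As in [7], we compare the two samples through a greedy set that may use either one.

Let $J$ be the feasible set built greedily from $P$ in decreasing order of $X'$. Fix $t\ge0$ and put
$$
I_t=\{e\in I:X_e>t\},\qquad J_t=\{e\in J:X'_e>t\}.
$$
Build a set $G$ by scanning $P$ in probing order, adding $e$ whenever $G\cup\{e\}$ is feasible and $\max(X_e,X'_e)>t$. Let $G'=\{e\in G:X'_e>t\}$. We make three comparisons.

1. $|I_t|\le k|G|$. This follows from $(*)$, because $G$ is a maximal feasible subset of $\{e\in P:\max(X_e,X'_e)>t\}$.

2. $\mathbb E|G|\le2\,\mathbb E|G'|$. Let $C_e$ be the event that $e$ is probed and that $G\cup\{e\}$ is feasible at that moment. This event is decided before the values of $e$ are seen, so it is independent of $(X_e,X'_e)$. Hence
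$$
\Pr(e\in G)=\Pr(C_e)\Pr(\max(X_e,X'_e)>t)\le2\Pr(C_e)\Pr(X'_e>t)=2\Pr(e\in G').
$$

3. $|G'|\le k|J_t|$. This follows from $(*)$, because $J_t$ is a maximal feasible subset of $\{e\in P:X'_e>t\}$.

Thus $\mathbb E|I_t|\le2k^2\,\mathbb E|J_t|$. Integrating over $t\ge0$ gives $\mathbb E X(I)\le2k^2\,\mathbb E X'(J)$.

Finally, $J$ is a feasible subset of $P$, and $P\in\mathcal O$ is independent of $X'$. So $\mathbb E X'(J)\le\mathbb E V_P\le V^*$, and therefore $\mathrm{OPT}\le2k^2V^*$. The claim about policies follows from (a). ∎

### Proof of (c)

This is the classical single-choice threshold argument [13, 14]. Assume $\mathrm{OPT}>0$, and put $z=\mathrm{OPT}/2$ and $u_e=\mathbb E(X_e-z)^+$.

A strategy that probes $P$ obtains at most $z+\sum_{e\in P}(X_e-z)^+$. The event $\{e\in P\}$ is independent of $X_e$, so
$$
\mathrm{OPT}\le z+\max_{F\in\mathcal O}\sum_{e\in F}u_e .
$$
Hence some $F\in\mathcal O$ has $\sum_{e\in F}u_e\ge z$.

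Use the policy $(F,z)$, and let $p=\Pr(W_F\ge z)$. The principal receives at least $z$ whenever $W_F\ge z$. She receives a further $(X_e-z)^+$ whenever all elements of $F\setminus\{e\}$ have value below $z$. That event is independent of $X_e$ and has probability at least $1-p$. Her expected value is therefore at least
$$
pz+(1-p)\sum_{e\in F}u_e\ \ge\ z. \qquad ∎
$$

## 4. The conditional form: proof of (d)

A *greedy prophet strategy* is a downward-closed family $\mathcal A$ of feasible sets labelled with the principal's values. Elements arrive one at a time, and each is taken if and only if the labelled set taken so far remains in $\mathcal A$. The strategy has *factor $\alpha$ against the almighty adversary* if its expected value is at least $\alpha V_E$ when the worst order is chosen separately for each realization.

Use $\mathcal A$ as the policy, and let $S$ be the agent's proposal. On an order that lists $S$ first, the greedy strategy takes all of $S$ by downward closure, and nothing else by maximality. So $X(S)$ is at least the strategy's worst-order value. Hence $\mathbb E X(S)\ge\alpha V_E=\alpha\,\mathrm{OPT}$.

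For the second claim, choose $F\in\mathcal O$ with $V_F=V^*$ and use the $\alpha$-policy of the restriction to $F$. The agent probes $F$ and faces the same choice as in the restricted instance. The principal therefore earns at least $\alpha V^*\ge\alpha\beta\,\mathrm{OPT}$. ∎
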